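\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\lgg}[1]{\lvert\log #1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Prescribed support beyond the underdetermined case]{Solution operators with prescribed support beyond the underdetermined case, via wave packets and recovery at points}
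\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a PDE need not be underdetermined for its solutions to be localized and glued. Among operators $\cP$ with subelliptic adjoint, we characterize those which, after the addition of a smooth potential, have right-inverses that enlarge supports by an arbitrarily small amount at quasi-polynomial cost. The necessary and sufficient condition is that $\cP$ have approximate null wave packets at every point. It holds for a real scalar third-order operator on $\R^3$ and for a first-order $2\times2$ system on $\R^5$, both of Cauchy--Kovalevskaya type.

This mechanism is different from the recovery on curves of Isett--Mao--Oh--Tao. We show that recovery on curves is necessary, on a dense open set, if the coefficients are analytic or the cost is polynomial. Any superpolynomial cost suffices for our examples.

We also obtain a determined scalar semilinear equation with analytic coefficients whose smooth complex solutions are completely flexible: they can be glued without obstruction or smallness, and they are dense in $L^1_{\mathrm{loc}}$.
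\end{abstract}

\maketitle

\section{Introduction}

The divergence operator and the linearized Einstein constraint operator share a useful property. Up to finitely many obstructions, the equation $\cP u=f$ can be solved with control of the support of $u$. This property underlies Bogovskii's formula \cite{Bog} and initial data gluing in general relativity \cite{Cor,CS}. Isett, Mao, Oh and Tao \cite{IMOT} traced it to one mechanism, \emph{recovery on curves} (RC): the value of $\varphi$ at one end of a curve is determined by the jet of $\cP^*\varphi$ along the curve and the jet of $\varphi$ at the other end. They derived (RC) from the \emph{finite-dimensional cokernel condition} (FC), which asks that the principal symbol be surjective at all nonzero complex covectors.

Behind these results is a basic question: \emph{which operators allow control of supports, and is recovery on curves the only possible reason?} For homogeneous operators with constant coefficients it is, by \cite[Theorem~1.11]{IMOT}. For variable coefficients, the general criteria known to us \cite{Gro,Del,IMOT} are only sufficient, and in dimension at least two they require more unknowns than equations.

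In this paper we find a second mechanism, and we determine its scope among operators with subelliptic adjoint. It does not depend on the number of unknowns. The following special case conveys the main point.

\begin{theorem}[A flexible scalar equation]\label{thm:model}
Let $\cP=\partial_t^3+e^{t}\partial_x^2-e^{-t}\partial_y^2$ on $\R^3$.
\begin{enumerate}
\item {\bf Linear problem.} There is a real-valued $q\in C^\infty(\R^3)$ with the following property. For every distribution $f$ and every open set $V\supset\supp f$, the equation $(\cP+q)u=f$ has a solution supported in $V$, which is smooth wherever $f$ is.
\item {\bf Nonlinear problem.} Let $f\in C^\infty(\R^3;\C)$ and let $F\subset\R^3$ be closed. Every smooth solution of $\cP u+u^2=f$ defined near $F$ agrees near $F$ with a solution in $C^\infty(\R^3;\C)$.
\end{enumerate}
\end{theorem}

Thus a single real equation, solved for its highest $t$-derivative, can have fundamental solutions supported in arbitrarily small balls. In (2), one may take $F$ to be a union of two disjoint closed sets and glue two unrelated solutions.

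\subsection{Summary of the main results}

\subsubsection{Flexibility and its cost}
Fix rational weights $\kappa_1,\dots,\kappa_d\ge1$ and put $|\kappa|=\sum\kappa_i$. Let
\[
\cP=\sum_{\kappa\cdot\alpha\le m}a_\alpha(x)\partial^\alpha,\qquad m\ge1,
\]
be an $r_0\times s_0$-matrix-valued operator with smooth coefficients on an open set $U\subseteq\R^d$. We write $H^s$ and $\nrm{\cdot}_s$ for the $L^2$-Sobolev spaces and norms in which $\partial_i$ has order $\kappa_i$; see Section~\ref{sec:prelim}. If all weights equal $1$, these are the usual ones. A \emph{potential} is an element of $C^\infty(U;\C^{r_0\times s_0})$. Our standing hypothesis is that $\cP^*$ loses less than one derivative.

\begin{enumerate}[label=(SE)]
\item {\bf Subelliptic adjoint.} There is $\gamma\in(m-1,m]$ such that, for every compact $K\subset U$,
\[
\nrm{\varphi}_\gamma\le C_K(\nrm{\cP^*\varphi}_0+\nrm{\varphi}_0)\quad\text{for all }\varphi\in C_c^\infty(K).
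\]
\end{enumerate}

\begin{definition}[Flexibility]\label{def:flex}
We call $\cP$ \emph{flexible} if for every compact $K\subset U$ and all small $\delta>0$ there is a continuous linear map $\cS_\delta:C_c^\infty(K)\to C_c^\infty(U)$ with
\[
\cP\cS_\delta f=f,\qquad \supp\cS_\delta f\subseteq\supp f+\overline{B_\delta(0)}.
\]
It is flexible \emph{at cost} $M(\delta)$ if these maps extend, with the same two properties, to distributions supported in $K$, and
\[
\nrm{\cS_\delta f}_{s+\gamma}\le C_{K,s}M(\delta)\nrm{f}_s\quad\text{for all }s\in\R.
\]
The cost is \emph{quasi-polynomial} if $M(\delta)=\exp(\lgg\delta^B)$ for some $B\ge1$.
\end{definition}

\subsubsection{The wave packet condition}
The next condition says that $\cP$ itself fails the estimate in (SE), in every small ball and at a controlled frequency.

\begin{enumerate}[label=(WP)]
\item {\bf Wave packets.} There is $b\ge1$ with the following property. For every compact $K\subset U$ there are $c,A>0$ such that, for all small $\ell$ and all $x\in K$, some nonzero $w\in C_c^\infty(B_\ell(x))$ satisfies
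\[
\nrm{\cP w}_0\le\ell^{c}\nrm{w}_\gamma,\qquad \nrm{w}_{\gamma+1}\le\exp(A\lgg\ell^b)\nrm{w}_\gamma.
\]
\end{enumerate}

\begin{theorem}[Characterization of flexibility]\label{thm:main}
Let $\cP$ satisfy {\rm(SE)}. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cP$ satisfies {\rm(WP)};
\item $\cP+Q$ is flexible at quasi-polynomial cost for some potential $Q$;
\item $\cP+Q$ is flexible at quasi-polynomial cost for a $C^\infty$-dense set of potentials $Q$.
\end{enumerate}
More precisely, suppose that {\rm(WP)} holds with exponent $b$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Then, for a dense set of $Q$, the operator $\cP+Q$ is flexible at cost
\begin{equation}\label{eq:cost}
M(\delta)=\exp\big(\omega(\lgg\delta)\,\lgg\delta^{b^2}\big),
\end{equation}
and $\cS_\delta$ does not enlarge singular supports. If $\cP$ has real coefficients, such $Q$ can be chosen real.
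\end{theorem}

\begin{corollary}[Solvability, gluing and Poincar\'e-type inequality]\label{cor:main}
Let $\cP'=\cP+Q$ be as in the second part of Theorem~\ref{thm:main}, and let $V\subseteq U$ be open.
\begin{enumerate}
\item {\bf Solvability.} Every $f\in\cD'(U)$ supported in $V$ equals $\cP'u$ for some $u$ supported in $V$, which is smooth wherever $f$ is.
\item {\bf Gluing.} Let $F\subset V$ be closed in $U$. Every smooth solution of $\cP'u=0$ near $F$ agrees near $F$ with a smooth solution on $U$ supported in $V$.
\item {\bf Poincar\'e-type inequality.} For every compact $K\subset V$,
\[
\nrm{\varphi}_{L^2(K)}\le C\nrm{(\cP')^*\varphi}_{L^2(V)}\quad\text{for all }\varphi\in C^\infty(V).
\]
No boundary or orthogonality condition is imposed on $\varphi$.
\end{enumerate}
\end{corollary}

\subsubsection{When recovery on curves is necessary}
We say that $\cP^*$ is of \emph{finite type} on an open set if, for some $k\ge1$, there are identities
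\begin{equation}\label{eq:ft}
\partial^\alpha\varphi=\sum_{|\alpha'|<k}B_{\alpha\alpha'}\partial^{\alpha'}\varphi+\mathcal C_\alpha\cP^*\varphi\qquad(|\alpha|=k),
\end{equation}
with smooth matrices $B_{\alpha\alpha'}$ and smooth differential operators $\mathcal C_\alpha$. This is a maximal augmented system in the sense of \cite{IMOT}, without the grading. Along a curve it is an ODE for the $(k-1)$-jet of $\varphi$, so it implies (RC).

\begin{theorem}[Necessity of recovery on curves]\label{thm:converse}
Let $\cP$ be any differential operator with smooth coefficients on $U$. Suppose there is $N$ such that, for every $x\in U$ and all small $\delta$, each $f$ in a subspace of $C_c^\infty(B_\delta(x))$ of codimension at most $N$ equals $\cP u$ for some $u\in\cE'(B_{2\delta}(x))$. Assume also that either
\begin{enumerate}
\item one can take $\nrm{u}_{-N}\le C_x\delta^{-N}\nrm{f}_N$, or
\item the coefficients of $\cP$ are real analytic.
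\end{enumerate}
Then $\cP^*$ is of finite type near every point of a dense open subset of $U$.
\end{theorem}

Case (2) follows quickly from classical Riquier--Janet theory. When $b=1$, the cost \eqref{eq:cost} is $\delta^{-\omega(\lgg\delta)}$, where $\omega$ grows as slowly as we like. In view of the examples below, polynomial cost is therefore the exact threshold beyond which recovery on curves ceases to be necessary.

\subsection{Applications I: examples of $\cP$}

\begin{theorem}\label{thm:ex}
The following operators satisfy {\rm(SE)}, and {\rm(WP)} with $b=1$.
\begin{enumerate}
\item {\bf Real scalar operators of third order.} On $U\subseteq\R_t\times\R^n_x$,
\[
\cP=\partial_t^3+\sum_{i,j}\partial_i\,a_{ij}(t,x)\,\partial_j,
\]
where $a$ is real symmetric, $\partial_ta$ is positive definite, and $a$ is nowhere definite. Here $\kappa=(1,\frac32,\dots,\frac32)$, $m=3$ and $\gamma=\frac94$.
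\item {\bf The Kohn--Dirac operator in dimension five.} On $\C^2_z\times\R_t$, with $Z_j=\partial_{z_j}+i\bar z_j\partial_t$,
\[
\cP=\begin{pmatrix}\bar Z_1&-Z_2\\ \bar Z_2&Z_1\end{pmatrix}.
\]
Here all weights are $1$, $m=1$ and $\gamma=\frac12$.
\item {\bf Underdetermined elliptic operators.} Any $\cP$ with $s_0>r_0$ whose principal symbol is surjective at all nonzero real covectors. Here all weights are $1$ and $\gamma=m$.
\end{enumerate}
In {\rm(1)}, if $\partial_ta$ is positive definite but $a$ is definite at some point, then $\cP+Q$ is not flexible for any potential $Q$.
\end{theorem}

\begin{remark}[Failure of (RC)]
The operators in (1) and (2) are square and have noncharacteristic hypersurfaces. Whatever $Q$ is, $(\cP+Q)^*$ has infinitely many independent formal solutions at each point, so it is nowhere of finite type. In (1), (RC) fails on every segment not parallel to the $t$-axis. Indeed, such a segment lies in a noncharacteristic hyperplane. The formal Cauchy problem and Borel's lemma give $\varphi$, supported near the initial point of the segment and nonzero there, with $(\cP+Q)^*\varphi$ vanishing to infinite order on the hyperplane.
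\end{remark}

\subsection{Applications II: a smooth $h$-principle for a determined equation}
For a nonlinear equation, the solution can supply the potential itself. Analyticity of the equation is then no obstacle.

\begin{theorem}[Unobstructed nonlinear gluing]\label{thm:nonlin}
Let $\cP$ be a scalar operator with real coefficients. Assume {\rm(SE)} with $\gamma>|\kappa|/2$, and {\rm(WP)} with $b=1$. Let $u_0,f\in C^\infty(U;\C)$, let $V\subseteq U$ be an open set containing $\supp(f-\cP u_0-u_0^2)$, and let $\eta>0$. Then there is $u\in C^\infty(U;\C)$ with
\[
\cP u+u^2=f,\qquad \supp(u-u_0)\subset V,\qquad \nrm{u-u_0}_{L^1(U)}<\eta.
\]
\end{theorem}

The operator in Theorem~\ref{thm:model} is covered by Theorem~\ref{thm:ex}.(1), with $\gamma=\frac94>2=|\kappa|/2$. So Theorem~\ref{thm:model}.(1) follows from Corollary~\ref{cor:main}. Part (2) follows from Theorem~\ref{thm:nonlin}, with $u_0$ a cutoff of the given solution and $V=\R^3\setminus F$. Complex values are needed in Theorem~\ref{thm:nonlin}, since for this operator a compactly supported solution satisfies $\int u^2=\int f$.

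\subsection{Related works}

\subsubsection{Underdetermined operators}
For constant coefficients, integral formulas under complex ellipticity go back to Smith \cite{Smi}. Delay \cite{Del} obtained compactly supported solutions for underdetermined elliptic operators under a weighted Poincar\'e inequality and a regularity condition on the cokernel. Gromov \cite[\S2.3.8]{Gro} proved that generic underdetermined operators have differential right-inverses, which is a case of finite type. The theory of \cite{IMOT} has since been applied to asymptotically hyperbolic gluing \cite{Mar}. When (FC) holds, that theory gives more than ours does: it needs no potential, and its kernels are supported in prescribed unions of curves.

\subsubsection{Equations without solutions}
Wave packets are H\"ormander's tool \cite{Ho60} for explaining Lewy's unsolvable equation \cite{Lew}. Our scalar example is modeled on Kannai's operator \cite{Kan}, which is hypoelliptic but unsolvable along a line. Nirenberg \cite{Nir} and Jacobowitz--Tr\`eves \cite{JT} used unsolvability to construct smooth perturbations with only trivial local solutions; see also \cite{HN}. This is the closest earlier idea to our choice of $Q$. By duality, the absence of local solutions gives only a dense range on test functions. Our contribution is to obtain surjectivity, by making the perturbation effective at every point and every scale with summable losses.

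\subsubsection{Nonuniqueness and convex integration}
Smooth perturbations can destroy unique continuation for determined equations \cite{Pli,AB}, and Holmgren's theorem fails for nonlinear analytic equations \cite{Met,Ho93}. Those works construct particular solutions, whereas we treat arbitrary sources and arbitrary given solutions. In Section~\ref{sec:nonlin} we use Nash's idea \cite{Nash} of cancelling an error by the square of an oscillation, with concentrated building blocks as in \cite{MS}. The solutions here are smooth because the building blocks solve the linearized equation to arbitrarily high order.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:preview} outlines the method.
\item Section~\ref{sec:param} constructs parametrices from (SE).
\item Sections~\ref{sec:rp} and \ref{sec:wp} prove that (WP) is sufficient in Theorem~\ref{thm:main}, and deduce Corollary~\ref{cor:main}.
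\item Section~\ref{sec:nec} proves that (WP) is necessary, and proves Theorem~\ref{thm:converse}.
\item Section~\ref{sec:nonlin} proves Theorem~\ref{thm:nonlin}, and Appendix~\ref{sec:ex} proves Theorem~\ref{thm:ex}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The constants $C$ and $N$ may change from line to line. The $C^k$ norm is the largest sup norm of a derivative of order at most $k$. We fix $0\le\theta\in C_c^\infty(B_1(0))$ with $\int\theta=1$, and put $\theta_\eps=\eps^{-d}\theta(\cdot/\eps)$. An operator $T$ has \emph{propagation} $\delta$ if $\supp Tf\subseteq\supp f+\overline{B_\delta(0)}$. When working near a compact subset of $U$, we cut off the coefficients of $\cP$ outside a neighborhood of it. We set
\[
\iota=\gamma-m+1\in(0,1].
\]

\subsection{Preliminaries on Sobolev spaces}
Choose an integer $n_0\geq1$ such that all $n_0/\kappa_i$ are integers, and define
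\[
\Lambda(\xi)=\Big(1+\sum_i\xi_i^{2n_0/\kappa_i}\Big)^{1/(2n_0)},\qquad \nrm{f}_s=\nrm{\Lambda(D)^sf}_{L^2}.
\]
Then $\brk{\xi}^{1/\max\kappa_i}\lesssim\Lambda\lesssim\brk{\xi}$ and $|\partial^\alpha\Lambda|\lesssim\Lambda^{1-|\alpha|}$. A pseudodifferential operator has \emph{order} $s$ if its symbol satisfies $|\partial_x^{\alpha'}\partial_\xi^\alpha p|\lesssim\Lambda^{s-|\alpha|}$ for all $\alpha,\alpha'$. Thus $\cP$ has order $m$.

We use the standard calculus for the metric $dx^2+\Lambda^{-2}d\xi^2$ \cite[\S\S18.5--18.6]{Ho3}. An operator of order $s$ maps $H^\sigma$ to $H^{\sigma-s}$. Orders are preserved by adjoints and add under composition. A commutator in which one factor is scalar gains one order. Each bound involves only finitely many symbol seminorms.

By Sobolev embedding, $H^\gamma\subset L^p$ for some $p>2$. Hence there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:ball}
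\nrm{g}_{L^2(B_\ell(x))}\le C\ell^{c_0}\nrm{g}_\gamma\qquad(\ell\le1).
\end{equation}
In particular, both (SE) and (WP) are preserved when a potential is added.

If $\beta>|\kappa|/2$, then $\brk{\xi}^{a}\Lambda^{-\beta}\in L^2$ for some $a\in(0,1)$. Therefore
\begin{equation}\label{eq:prod}
H^\beta\subset C^{0,a},\qquad \nrm{fg}_{\sigma-\beta}\le C_\sigma\nrm{f}_\sigma\nrm{g}_\sigma\quad(\sigma\ge0).
\end{equation}
For the second assertion, $\Lambda(\xi)\lesssim\Lambda(\xi')\Lambda(\xi-\xi')$ and the Cauchy--Schwarz inequality give $|\Lambda^\sigma\widehat{fg}|\lesssim\nrm{f}_\sigma\nrm{g}_\sigma$.

\section{A preview of the method}\label{sec:preview}
This section is only motivation. Consider a scalar operator. Let $w$ be concentrated near $x$, with $\nrm{w}_0=1$, frequency $\lambda$, and $\nrm{\cP w}_0\le\eps$, where $\eps$ is a very high power of $\lambda^{-1}$. The potential $Q=\eps^{1/2}\bar w$ is small together with many derivatives, and
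\[
(\cP+Q)(\eps^{-1/2}w)=|w|^2+O(\eps^{1/2})\approx\delta_x.
\]
So the potential turns a wave packet into an approximate fundamental solution with tiny support. Dually, $\varphi(x)$ can be approximately recovered from $(\cP+Q)^*\varphi$ near $x$. We arrange this at all points and all scales with a single smooth $Q$.

To solve exactly, we alternate two steps. A parametrix replaces the error by a smooth one. Approximate fundamental solutions replace a smooth error by one that is small in a negative norm. The $n$th round halves the error and enlarges its support by about $\delta n^{-2}$. The norms of the operators used in that round grow faster than any power of $n$, but more slowly than any exponential, so the series converges.

\section{Parametrices with small propagation}\label{sec:param}
The following lemma uses the commutator method of Kohn--Nirenberg \cite{KN}. We include the proof because we need the polynomial dependence on $\delta$.

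\begin{lemma}[Parametrix]\label{lem:param}
Assume {\rm(SE)}, and let $K\subset U$ be compact. For small $\delta$ there are operators $E_\delta,R_\delta$ of propagation $\delta$, defined on distributions supported in $K$, such that $\cP E_\delta=I-R_\delta$. For all $s,\sigma\in\R$ there are $C,N$ with
\begin{equation}\label{eq:param}
\nrm{E_\delta f}_{s+\gamma}+\nrm{R_\delta f}_\sigma\le C\delta^{-N}\nrm{f}_s.
\end{equation}
The kernel of $E_\delta$ is smooth off the diagonal, and it is real if $\cP$ is real.
\end{lemma}

\begin{proof}
\emph{Step 1: An invertible operator.} Take a real $\chi\in C_c^\infty(U)$ equal to $1$ on an open set $\Omega\supset K$. Define
\[
T\psi=\big(\cP^*(\chi\varphi),\ \Lambda^\gamma((1-\chi)\varphi),\ e^{\Delta}\varphi\big),\qquad\varphi=\Lambda^{-\gamma}\psi.
\]
This operator has order $m-\gamma=1-\iota$. For every $\eta>0$ we have $\nrm{\varphi}_0\le\eta\nrm{\varphi}_\gamma+C_\eta\nrm{e^\Delta\varphi}_0$. With (SE), this gives $\nrm{\psi}_0\le C\nrm{T\psi}_0$ on $H^\infty$.

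Consider the symmetric operator $\cB(v,\psi)=(T\psi-v,\,T^*v)$. If $\cB(v,\psi)=(g,g')$, then $\nrm{v}_0^2=\brk{\psi,g'}-\brk{g,v}$ and $\nrm{\psi}_0\le C(\nrm{v}_0+\nrm{g}_0)$. Hence
\begin{equation}\label{eq:B}
\nrm{\Psi}_0\le C\nrm{\cB\Psi}_0\qquad(\Psi\in H^\infty).
\end{equation}
Suppose that $\Psi\in H^s$ and $\cB\Psi\in H^{s+\iota}$. The commutator $[\cB,\Lambda^{s+\iota}e^{-\eta\Lambda}]$ has order $s$, uniformly in $\eta\in(0,1)$. Applying \eqref{eq:B} to $\Lambda^{s+\iota}e^{-\eta\Lambda}\Psi$ and letting $\eta\to0$, we get $\Psi\in H^{s+\iota}$. By iteration, $\Psi\in H^{-\infty}$ and $\cB\Psi\in H^s$ imply $\Psi\in H^s$. In particular, $\cB$ is injective on $H^{-\infty}$.

By \eqref{eq:B}, symmetry and the Hahn--Banach theorem, every element of $L^2$ is $\cB\Psi$ for some $\Psi\in L^2$. The inverse $G$ of $\cB$ is bounded on $H^s$ for $s\ge0$ by the closed graph theorem. Since $G$ is symmetric, it extends boundedly to $H^s$ for all $s$.

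\emph{Step 2: The kernel.} Write $G(0,\Lambda^{-\gamma}f)=(v,\psi)$ with $v=(v_1,v_2,v_3)$, and set $Ef=v_1$. Then $E:H^s\to H^{s+\gamma}$. The equation $T^*v=\Lambda^{-\gamma}f$ reads $\chi\cP v_1+(1-\chi)\Lambda^\gamma v_2+e^\Delta v_3=f$, so
\[
\cP Ef=f-e^\Delta v_3\quad\text{on }\Omega.
\]
For $j\ge1$, a $j$-fold commutator of $\cB$ with test functions has order $1-\iota-j\le-\iota j$. Since $[\phi,G]=-G[\phi,\cB]G$, a $j$-fold commutator of $E$ with test functions maps $H^s$ to $H^{s+\gamma+\iota j}$ for all $s$. Take the test functions to be $\chi x_i$. It follows that, for each $k$, the kernel $|x-y|^{2j}E(x,y)$ is $C^k$ on $\Omega\times\Omega$ when $j$ is large. Thus $E(x,y)$ is smooth off the diagonal there, and each derivative is locally bounded by a power of $|x-y|^{-1}$.

\emph{Step 3: Truncation.} Let $E_\delta$ have kernel $\vartheta((x-y)/\delta)E(x,y)$, where $\vartheta\in C_c^\infty(B_1(0))$ is real and equals $1$ near $0$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. For small $\delta$ and $f$ supported in $K$, we have $E_\delta f=\zeta Ef-F_\delta f$, where $F_\delta$ has kernel
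\[
\zeta(x)\big(1-\vartheta((x-y)/\delta)\big)E(x,y)\zeta(y).
\]
Each $C^k$ norm of this kernel is bounded by a power of $\delta^{-1}$. The remainder $R_\delta f=f-\cP E_\delta f$ has propagation $\delta$, and it equals $e^\Delta v_3+\cP F_\delta f$ on the interior of $\{\zeta=1\}$. This proves \eqref{eq:param}. If $\cP$ is real, every step commutes with complex conjugation.
\end{proof}

\section{From recovery at points to solution operators}\label{sec:rp}
In this section and the next, fix $\beta$ so large that $H^\beta\subset C^1$. Given $b$ and $\omega$ as in Theorem~\ref{thm:main}, put
\[
\nu(L)=\min\{1+L,\ \omega(\sqrt L)^{1/2}\},\qquad M_0(\ell)=\exp\big(\nu(\lgg\ell)\,\lgg\ell^{b^2}\big).
\]

\begin{enumerate}[label=(RP)]
\item {\bf Recovery at points.} For every compact $K\subset U$ and all small $\ell$, there is a measurable family $u_{x,\ell}\in C_c^\infty(B_\ell(x);\C^{s_0\times r_0})$, $x\in K$, taking finitely many values, such that
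\[
\nrm{\cP u_{x,\ell}-\delta_xI}_{-\beta}\le\ell,\qquad \nrm{u_{x,\ell}}_s\le C_{K,s}M_0(\ell)\quad\text{for all }s.
\]
\end{enumerate}

\begin{proposition}\label{prop:rp}
If $\cP$ satisfies {\rm(SE)} and {\rm(RP)}, then it is flexible at the cost \eqref{eq:cost}, and $\cS_\delta$ does not enlarge singular supports.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:param} and (RP) on a compact neighborhood of the given set $K$. The operator $T_\ell f=\int u_{x,\ell}f(x)\,dx$ has propagation $\ell$, and
\begin{equation}\label{eq:T}
\nrm{f-\cP T_\ell f}_{-\beta}\le C\ell\nrm{f}_{L^1},\qquad\nrm{T_\ell f}_\sigma\le C_\sigma M_0(\ell)\nrm{f}_{L^1}.
\end{equation}
Choose $N_0\ge0$ with $\nrm{R_\delta g}_{L^1}\le C\delta^{-N_0}\nrm{g}_{-\beta}$. For $n\ge0$ put
\[
\delta_n=\frac{\delta}{8(n+1)^2},\qquad \ell_n=\delta_n^{N_0+1},
\]
so that $\sum(\delta_n+\ell_n)<\delta$. For $f\in H^s$ supported in $K$, define
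\[
g_0=f,\qquad f_n=R_{\delta_n}g_n,\qquad g_{n+1}=f_n-\cP T_{\ell_n}f_n,\qquad
\cS_\delta f=\sum_{n\ge0}(E_{\delta_n}g_n+T_{\ell_n}f_n).
\]
All terms are supported within distance $\delta$ of $\supp f$, and $\cP$ maps the $n$th term to $g_n-g_{n+1}$.

Since $\delta_{n+1}\ge\delta_n/4$, for small $\delta$ we have
\[
\nrm{f_{n+1}}_{L^1}\le C\delta_{n+1}^{-N_0}\ell_n\nrm{f_n}_{L^1}\le\tfrac12\nrm{f_n}_{L^1}.
\]
So $\nrm{f_n}_{L^1}+\nrm{g_{n+1}}_{-\beta}\le C2^{-n}\delta^{-N}\nrm{f}_s$. Now apply \eqref{eq:param} and \eqref{eq:T} to the following four terms in turn. For each $\sigma$ we get $C,N$, independent of $n$ and $\delta$, with
\[
\nrm{f_n}_\sigma+\nrm{T_{\ell_n}f_n}_\sigma+\nrm{g_{n+1}}_\sigma+\nrm{E_{\delta_{n+1}}g_{n+1}}_\sigma\le C2^{-n}\delta_n^{-N}M_0(\ell_n)\nrm{f}_s.
\]

We may assume $\delta\le\frac18$. If $n+1\le\delta^{-1}$, then $\delta_n\ge\delta^4$. As $\nu(N'L)\le\omega(L)^{1/2}$ for $L\ge N'$, this gives $\delta_n^{-N}M_0(\ell_n)\le CM(\delta)$. If $n+1>\delta^{-1}$, then $\delta_n\ge(n+1)^{-4}$, and
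\[
\delta_n^{-N}M_0(\ell_n)\le\exp\big(C\log^{b^2+1}(n+1)\big),
\]
which is summable against $2^{-n}$. Hence $\cS_\delta-E_{\delta_0}$ maps $H^s$ to $H^\sigma$ with norm at most $C_{s,\sigma}M(\delta)$, for all $s,\sigma$. Since $g_n\to0$, we have $\cP\cS_\delta f=f$.
\end{proof}

\section{From (WP) to (RP)}\label{sec:wp}

\subsection{Accurate wave packets}
Given constants $(c_\alpha)$, we call a potential $q$ on $\R^d$ \emph{$\ell$-admissible} if $|\partial^\alpha q|\le c_\alpha\ell^{-|\alpha|}$ for all $\alpha$.

\begin{lemma}\label{lem:wp}
Assume {\rm(SE)} and {\rm(WP)}. Fix a compact $K\subset U$, an integer $k\ge1$ and constants $(c_\alpha)$. There are $n\ge4$ and $\ell_*>0$ with the following property. For $\ell\le\ell_*$, $x\in K$ and $\ell$-admissible $q$, there are $w\in C_c^\infty(B_\ell(x))$ and $\eps\in[\exp(-n\lgg\ell^b),\ell^4]$ with
\begin{equation}\label{eq:wp}
\nrm{w}_0=1,\qquad\nrm{(\cP+q)w}_0\le\eps,\qquad\nrm{w}_{C^k}\le\eps^{-1/k}.
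\end{equation}
If $b=1$, one may instead prescribe any $\eps\in(0,\ell^n]$. If $\cP$ and $q$ are real, $w$ can be taken real. If $\cP$ is real and scalar, one can arrange $|\int w^2|\ge\frac12$ also for complex $q$.
\end{lemma}

\begin{proof}
Fix $\sigma\ge0$ with $H^\sigma\subset C^k$. Let $p\ge1$ be a parameter, and let $0<\rho\le\ell^{n'}$. We will take $n'$ large and then $\ell_*$ small. The constants $C,N$ below may depend on $p$, but not on $n'$, $\rho$, $\ell$, $x$ or $q$.

\emph{Step 1: Selecting a frequency.} By (WP) there is $w_0\in C_c^\infty(B_\rho(x))$ with
\[
\nrm{w_0}_\gamma=1,\qquad\nrm{\cP w_0}_0\le2\rho^c,\qquad\nrm{w_0}_{\gamma+1}\le2F,\qquad F=\exp(A\lgg\rho^b).
\]
The factor $2$ allows us to take $w_0$ real when $\cP$ is real. Let $I=\sum_\lambda\Delta_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood--Paley decomposition by real functions of $\Lambda(D)$. The frequencies $\lambda>CF$ carry at most half of $\nrm{w_0}_\gamma$, and there are $O(\log F)$ others. So for some $\lambda\le CF$,
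\[
\lgg\rho^{-b}\le\lambda^\gamma\nrm{\Delta_\lambda w_0}_0\le C\lambda^\gamma\rho^{c_0},
\]
where the second inequality is \eqref{eq:ball}. With $c_1=c_0/(2\gamma)$, we obtain
\begin{equation}\label{eq:lambda}
\rho^{-c_1}\le\lambda\le F^2.
\end{equation}

Let $\chi\in C_c^\infty(B_{\ell/2}(x))$ be a standard real cutoff equal to $1$ on $B_{\ell/4}(x)$. Put $\Gamma=\lambda^\gamma\chi\Delta_\lambda$ and $v=\Gamma w_0$. For every real $s$, the operator $\lambda^{-s}\Gamma$ has order $\gamma-s$, with each seminorm bounded by a power of $\ell^{-1}$. Thus $\nrm{v}_s\le C\ell^{-N}\lambda^s$. Moreover, $v-\lambda^\gamma\Delta_\lambda w_0=\lambda^\gamma[\chi,\Delta_\lambda]w_0$ has $L^2$ norm at most $C\ell^{-N}\lambda^{-1}$. For large $n'$ this gives $\nrm{v}_0\ge\frac12\lgg\rho^{-b}$.

Write
\[
g_0=(\cP+q)v=\Gamma\cP w_0+[\cP,\Gamma]w_0+qv.
\]
The operator $\lambda^\iota[\cP,\Gamma]$ has order $m+\gamma+\iota-1=2\gamma$. Since $\iota\le\gamma$, we get, with $c_2=\min\{c,c_1\iota\}$,
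\begin{equation}\label{eq:g0}
\nrm{g_0}_{-\gamma}\le C\ell^{-N}\rho^{c_2},\qquad \nrm{g_0}_s\le C\ell^{-N}\lambda^{s+m}\quad\text{for each }s\in\R.
\end{equation}

\emph{Step 2: Correction.} Choose an integer $i_0$ with $i_0\gamma\ge p+m+1$, and let $\delta=\ell/(4i_0)$. Using Lemma~\ref{lem:param} for $\cP$ on a compact neighborhood of $K$, define
\[
g_{i+1}=(R_\delta-qE_\delta)g_i,\qquad w_1=v-\sum_{i<i_0}E_\delta g_i.
\]
Then $w_1\in C_c^\infty(B_\ell(x))$ and $(\cP+q)w_1=g_{i_0}$. Both $E_\delta$ and $R_\delta-qE_\delta$ map $H^s$ to $H^{s+\gamma}$ with norm bounded by a power of $\ell^{-1}$. So \eqref{eq:g0} yields
\[
\nrm{g_{i_0}}_0\le C\ell^{-N}\lambda^{-p-1},\qquad\nrm{w_1-v}_0\le C\ell^{-N}\rho^{c_2},\qquad\nrm{w_1}_{C^k}\le C\ell^{-N}\lambda^{\sigma+m}.
\]
For $n'$ large and $\ell_*$ small, $C\ell^{-N}\lgg\rho^b$ is much smaller than $\rho^{-c_2}\le\lambda$. Then $w=w_1/\nrm{w_1}_0$ is within $\frac1{10}$ of $v/\nrm{v}_0$ in $L^2$, and
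\[
\nrm{(\cP+q)w}_0\le\lambda^{-p},\qquad\nrm{w}_{C^k}\le\lambda^{\sigma+m+1}.
\]
If $\cP$ is real, so is $v$. This gives the last two assertions of the lemma.

\emph{Step 3: Choice of parameters.} Let $p_0=k(\sigma+m+1)$. For general $b$, take $p=p_0$, $\rho=\ell^{n'}$ with $n'c_1\ge4$, and $\eps=\lambda^{-p}$. Then \eqref{eq:wp} holds, and \eqref{eq:lambda} puts $\eps$ in the stated range for large $n$. If $b=1$ and $\eps$ is prescribed, take $p=\max\{1,2Ap_0/c_1\}$ and define $\rho$ by $\rho^{2Ap_0}=\eps$. Then $\rho\le\ell^{n'}$ if $n$ is large, and \eqref{eq:wp} again follows from \eqref{eq:lambda}.
\end{proof}

\subsection{Construction of the potential}

\begin{proposition}\label{prop:pot}
Assume {\rm(SE)} and {\rm(WP)}. There are potentials $Q$, arbitrarily small in $C^\infty$ and real if $\cP$ is real, such that $\cP+Q$ satisfies {\rm(RP)}.
\end{proposition}

\begin{proof}
\emph{Step 1: Scales.} Let $K_k\subset\operatorname{int}K_{k+1}$ be a compact exhaustion of $U$, and put $c_\alpha=\nrm{\partial^\alpha\theta}_{L^1}$. For $k\ge4$, let $n(k)$ and $\ell_*(k)$ be given by Lemma~\ref{lem:wp} for $K_{k+1}$ and $k$. We may assume that $n(k)$ is nondecreasing and that $\ell_*(k)\le\frac14$ decreases to $0$. Shrink $\ell_*(k)$ so that cubes of side at most $4r_0\ell_*(k)$ meeting $K_k$ lie in $K_{k+1}$, and so that
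\begin{equation}\label{eq:slow}
\nu\big(\tfrac12\lgg{\ell_*(k)}\big)\ge2^{b^2}n(k)^{1+b}.
\end{equation}
Choose $\ell_0=\ell_1\le\ell_*(4)$. For $j\ge1$, let $k_j$ be the largest $k$ with $\ell_{j-1}\le\ell_*(k)$, and put
\[
\ell_{j+1}=\exp\big(-n(k_j)\lgg{\ell_j}^b\big)\le\ell_j^4.
\]
Then $k_j$ is nondecreasing and tends to infinity.

\emph{Step 2: The potential.} We construct $Q_j$ inductively so that
\begin{equation}\label{eq:Qj}
\nrm{Q_j}_{C^{k_j}}\le\ell_j,\qquad|\partial^\alpha Q_j|\le\ell_j\,c_\alpha\ell_{j+1}^{-|\alpha|}\quad\text{for all }\alpha.
\end{equation}
These bounds for $i<j$ show that $q_j=\sum_{i<j}Q_i$ is $\ell_j$-admissible.

Take the cubes of a grid of side $4r_0\ell_j$ that meet $K_{k_j}$. In each cube choose $r_0$ disjoint open balls of radius $2\ell_j$, labeled by $J=1,\dots,r_0$. For each ball, Lemma~\ref{lem:wp} with $q=q_j$ and $k=k_j$ gives a packet $w$, supported in the concentric ball of radius $\ell_j$, and a number $\eps\in[\ell_{j+1},\ell_j^4]$. With $(e_J)$ the standard basis of $\C^{r_0}$, define
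\[
Q_j=\sum_{\text{balls}}\eps^{1/2}\,e_J\,(\theta_\eps*w)^*.
\]
The summands have disjoint supports. Since $\eps^{1/2}\nrm{w}_{C^{k_j}}\le\eps^{1/4}\le\ell_j$, we obtain \eqref{eq:Qj} by letting the derivatives fall on $w$ or on $\theta_\eps$, respectively. Hence $Q=\sum_{j\ge1}Q_j$ is smooth, and $\nrm{Q}_{C^{k_1}}\le2\ell_1$. In particular, $Q\to0$ in $C^\infty$ as $\ell_0\to0$.

\emph{Step 3: Verification of {\rm(RP)}.} For a packet $w$ of stage $j$ with label $J$,
\[
(\cP+Q)(\eps^{-1/2}w)=e_J(\theta_\eps*w)^*w+\eps^{-1/2}(\cP+q_j)w+\eps^{-1/2}\sum_{i>j}Q_iw.
\]
We have $|\theta_\eps*w-w|\le C\eps^{3/4}$ and $\sum_{i>j}|Q_i|\le2\ell_{j+1}\le2\eps$. So the right side differs from $|w|^2e_J$ by $O(\eps^{1/2})$ in $L^1$. For $x$ in the cube containing the packet, it follows that
\[
\nrm{(\cP+Q)(\eps^{-1/2}w)-\delta_xe_J}_{-\beta}\le C\ell_j.
\]

Given $K$ and a small $\ell$, choose $j\ge2$ with $\ell_j\le\ell^2<\ell_{j-1}$. Then $K\subset K_{k_j}$. Let $u_{x,\ell}$ be the matrix whose columns are the $r_0$ functions $\eps^{-1/2}w$ of the half-open cube of stage $j$ containing $x$. The support condition and the first bound in (RP) hold because $C\ell_j\le\ell$. Also $\nrm{u_{x,\ell}}_{C^{k_j}}\le C\ell_{j+1}^{-1}$. Since $2\lgg\ell\ge\lgg{\ell_{j-1}}\ge\lgg{\ell_*(k_j)}$, \eqref{eq:slow} gives
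\[
\lgg{\ell_{j+1}}\le n(k_j)^{1+b}(2\lgg\ell)^{b^2}\le\log M_0(\ell).
\]
This proves the second bound in (RP) when $k_j\ge s$. The stages with $k_j<s$ contain finitely many smooth functions and affect only $C_{K,s}$.
\end{proof}

Apply Propositions~\ref{prop:pot} and \ref{prop:rp} with $\cP$ replaced by $\cP+Q_0$, for an arbitrary potential $Q_0$. This proves the second part of Theorem~\ref{thm:main}. Taking $\omega(L)=1+L$ gives (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is trivial.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), write $f$ as a locally finite sum of compactly supported pieces $f_i$, using a partition of unity. Let $u=\sum\cS_{\delta_i}f_i$, with $\delta_i$ so small that the supports lie in $V$ and remain locally finite. For (2), cut off the given solution inside $V$ and remove the error by applying (1) in $V\setminus F$. For (3), let $f\in L^2$ be supported in $K$ and take $\delta$ small. Then $\brk{\varphi,f}=\brk{(\cP')^*\varphi,\cS_\delta f}$ and $\nrm{\cS_\delta f}_0\le C\nrm{f}_0$.
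\end{proof}

\section{Necessary conditions}\label{sec:nec}

\subsection{Flexibility implies (WP)}

\begin{proposition}\label{prop:nec}
Let $\cP$ satisfy {\rm(SE)} and be flexible. Then every ball in $U$ contains the support of a nonzero smooth solution of $\cP w=0$. If the cost is quasi-polynomial, then {\rm(WP)} holds.
\end{proposition}

Since (WP) is unaffected by potentials, this gives (b)$\Rightarrow$(a) and completes the proof of Theorem~\ref{thm:main}.

\begin{proof}
We work in a fixed compact set. Let $M(\delta)\ge1$ bound $\cS_\delta:H^s\to H^{s+\gamma}$ for $s=0,1$. If no cost is assumed, we make $M(\delta)$ finite by replacing $\cS_\delta$ with $E_{\delta/2}+\cS_{\delta/2}R_{\delta/2}$. We compare the solution operators at the two scales $\delta$ and
\[
\rho=(\delta^{m+1}/M(\delta))^{1/c_0}.
\]

Let $f=\theta((\cdot-x)/\delta)e_1$. From $\nrm{f}_0^2\le\nrm{f}_m\nrm{f}_{-m}$ we get $\nrm{f}_{-m}\gtrsim\delta^{m+d/2}$. Using a partition of unity, split $f$ into $O((\delta/\rho)^d)$ pieces $f_i$ supported in balls of radius $\rho$. We have $\nrm{f_i}_s\lesssim\rho^{d/2-s}$ for $s=0,1$, and the doubled balls $B_i$ have bounded overlap. Since $f=\cP\sum\cS_\rho f_i$,
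\[
\delta^{2m+d}\lesssim\sum_i\nrm{\cS_\rho f_i}_{L^2(B_i)}^2.
\]
So $\nrm{\cS_\rho f_i}_{L^2(B_i)}\gtrsim\delta^m\rho^{d/2}$ for some $i$. On the other hand, \eqref{eq:ball} gives
\[
\nrm{\cS_\delta f_i}_{L^2(B_i)}\lesssim\rho^{c_0}M(\delta)\rho^{d/2}=\delta^{m+1}\rho^{d/2}.
\]
For small $\delta$, the function $w=\cS_\rho f_i-\cS_\delta f_i\in C_c^\infty(B_{3\delta}(x))$ therefore satisfies
\[
\cP w=0,\qquad\nrm{w}_\gamma\gtrsim\delta^m\rho^{d/2},\qquad\nrm{w}_{\gamma+1}\lesssim(M(\rho)+M(\delta))\rho^{d/2-1}.
\]
If $M(\delta)=C\exp(\lgg\delta^B)$, then $\lgg\rho\lesssim\lgg\delta^B$, and (WP) holds with $b=B^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
\emph{Case {\rm(1)}.} We claim that the formal power series solutions of $\cP^*\varphi=0$ at any point $x$ form a space of dimension at most $N$. Otherwise, Borel's lemma gives smooth $\varphi_0,\dots,\varphi_N$ with independent Taylor series and with $\cP^*\varphi_i$ vanishing to infinite order at $x$. Choose distributions $d_j$ supported at $x$ with $\brk{d_j,\varphi_i}=\delta_{ij}$.

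For each small $\delta$, some $f=\sum z_j\,\theta_\delta*d_j$ with $\max|z_j|=1$ lies in the given subspace. Thus $f=\cP u$, where $u$ is supported in $B_{2\delta}(x)$ and $\nrm{u}_{-N}$ is bounded by a power of $\delta^{-1}$. Hence $\brk{f,\varphi_i}=\brk{u,\cP^*\varphi_i}\to0$ as $\delta\to0$. But $\brk{f,\varphi_i}=z_i+o(1)$, a contradiction.

Let $\cD$ be the span of the expressions $\partial^\alpha\varphi_J$, and let $\cD_k$ be the span of those with $|\alpha|<k$. Let $I_l(x)\subset\cD$ be spanned by the components of $\partial^\alpha\cP^*\varphi$, $|\alpha|\le l$, with coefficients evaluated at $x$. The space of formal solutions at $x$ is the dual of $\cD/\bigcup_lI_l(x)$, so this quotient is finite dimensional. Hence there are $k\ge1$ and $l$, depending on $x$, with
\begin{equation}\label{eq:rank}
\dim(\cD_{k+1}+I_l(x))=\dim(\cD_k+I_l(x)).
\end{equation}
Each function $x\mapsto\dim(\cD_k+I_l(x))$ is the rank of a smooth matrix, so it is locally constant on a dense open set. By Baire's theorem, the intersection of these countably many sets is dense. Near a point of the intersection, \eqref{eq:rank} persists with constant ranks, and Cramer's rule gives \eqref{eq:ft} with smooth coefficients.

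\emph{Case {\rm(2)}.} Solutions of $\cP^*\varphi=0$ on $B_{2\delta}(x)$ annihilate the given subspace. So the germs of analytic solutions at any point form a space of dimension at most $N$.

We now use the Riquier--Janet theorem; see \cite[Chapter~VIII]{Ritt} and \cite[\S2.1]{Rob}. On a ball, off the zero set of a nonzero analytic function, it divides the derivatives $\partial^\alpha\varphi_J$ into principal and parametric ones. Every principal derivative is a finite combination, with analytic coefficients, of parametric derivatives and derivatives of $\cP^*\varphi$. Every finitely supported assignment of values to the parametric derivatives at a point is attained by an analytic solution germ. It follows that there are at most $N$ parametric derivatives, and \eqref{eq:ft} holds for any $k$ exceeding their orders. \qed

\section{The nonlinear problem}\label{sec:nonlin}
We prove Theorem~\ref{thm:nonlin}. Write $f-\cP u_0-u_0^2=\sum e_i$ with $e_i\in C_c^\infty(V_i)$, where the open sets $V_i\subset V$ form a locally finite family in $U$. We remove the $e_i$ one at a time, updating $u_0$ and allowing a change of less than $2^{-i}\eta$ in $L^1$ at step $i\geq1$. It therefore suffices to prove the following.

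\begin{proposition}
Let $\cP$ and $u_0$ be as in Theorem~\ref{thm:nonlin}, and put $\mathcal L=\cP+2u_0$. For every open $V\subseteq U$, $e\in C_c^\infty(V)$ and $\eta>0$, there is $v\in C_c^\infty(V)$ with $\mathcal Lv+v^2=e$ and $\nrm{v}_{L^1}<\eta$.
\end{proposition}

\begin{proof}
We may assume $e\ne0$. Fix $\beta\in(|\kappa|/2,\gamma)$, and let $a$ be as in \eqref{eq:prod}.

\emph{Step 1: Shells.} Let $\mathsf d(x)=1-\dist(x,\supp e)/\rho$, with $\rho$ so small that $\Omega=\{\mathsf d>0\}$ has compact closure in $V$. Choose a smooth partition of unity $(\chi_j)_{j\ge0}$ on $\Omega$ with $\chi_0=1$ on $\supp e$ and
\[
\supp\chi_j\subseteq\{2^{-j-1}\le\mathsf d\le2^{-j+1}\},\qquad|\partial^\alpha\chi_j|\le C_\alpha2^{j|\alpha|}.
\]
Let $E_j,R_j$ be the operators of Lemma~\ref{lem:param} for $\mathcal L$ and $\overline\Omega$, with $\delta$ a small fixed multiple of $2^{-j}$. All functions with index $j$ below are supported in $\Sigma_j=\{2^{-j-2}\le\mathsf d\le2^{-j+2}\}$. Note that $\Sigma_i\cap\Sigma_j=\emptyset$ if $|i-j|>4$. Choose $N_0\geq0$ with
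\[
\nrm{E_jg}_{\gamma-\beta}+\nrm{R_jg}_{\gamma-\beta}\le C2^{N_0j}\nrm{g}_{-\beta},
\]
and an integer $N_1$ with $aN_1\ge N_0+8$. For a large integer $J$, put
\[
\mu_j=2^{1-j^2}\nrm{e}_{L^1},\qquad\ell_j=2^{-N_1(j+J)},\qquad\eps_j=2^{-(j+J)^2}.
\]
Until Step 4, constants are independent of $J$.

\emph{Step 2: Packets.} For each dyadic cube $D$ of side $\ell_j$ meeting $\supp\chi_j$, choose two disjoint balls of radius $\ell_j^2$ within distance $3\ell_j^2$ of its center. If $i<j\le i+4$, the centers of generations $i$ and $j$ are at least $\ell_j/2\ge2^{-4N_1-1}\ell_i$ apart. So for large $J$ all the balls, over all generations, are disjoint.

We have $\eps_j=(\ell_j^2)^{(j+J)/(2N_1)}$. For large $J$, we can thus apply Lemma~\ref{lem:wp} in these balls, with $q$ a fixed cutoff of $2u_0$, with $\eps=\eps_j$, and with $k=k_j\ge1$ tending to infinity. After normalization we obtain $w_D$ and $w_D'$, supported in the two balls, each satisfying
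\begin{equation}\label{eq:nlwp}
\int w^2=1,\qquad\nrm{w}_0\le2,\qquad\nrm{\mathcal Lw}_0\le2\eps_j,\qquad\nrm{w}_{C^{k_j}}\le2\eps_j^{-1/k_j}.
\end{equation}
For $z\in\C$ define
\[
p(z)=\tfrac12\big(|z|^{1/2}+z|z|^{-1/2}\big),\qquad \tilde p(z)=\tfrac i2\big(|z|^{1/2}-z|z|^{-1/2}\big),
\]
with $p(0)=\tilde p(0)=0$. These functions are continuous and bounded by $|z|^{1/2}$, and $p^2+\tilde p^2=z$.

\emph{Step 3: A fixed point.} Let $X$ be the closed bounded convex set of $h\in L^1(\Omega)$ with $\nrm{\chi_jh}_{L^1}\le\mu_j$ for all $j$. For $h\in X$ define, summing over the cubes of generation $j$,
\[
W_j=\sum_D\big(p(z_D)w_D+\tilde p(z_D)w'_D\big),\qquad z_D=\int_D\chi_jh,
\]
and
\[
g_j=\chi_jh-W_j^2,\qquad Z_j=E_jg_j,\qquad Y_j=R_jg_j.
\]
By \eqref{eq:nlwp}, $\nrm{W_j}_0\le C\mu_j^{1/2}$ and $\nrm{\mathcal LW_j}_0\le C\eps_j\mu_j^{1/2}$. The function $g_j$ has integral zero on each cube of side $\ell_j$, and $\nrm{g_j}_{L^1}\le C\mu_j$. Since $H^\beta\subset C^{0,a}$, we get $\nrm{g_j}_{-\beta}\le C\ell_j^a\mu_j$. For $J\ge4$, our choice of parameters gives
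\begin{equation}\label{eq:small}
\nrm{Z_j}_{\gamma-\beta}+\nrm{Y_j}_{\gamma-\beta}+\nrm{\mathcal LW_j}_0\le C2^{-8j-J}\mu_j.
\end{equation}
Let $W=\sum W_j$, $Z=\sum Z_j$ and $v=W+Z$. The sums converge in $L^2$, uniformly on $X$. Since the $W_j$ have disjoint supports,
\begin{equation}\label{eq:fix}
\mathcal Lv+v^2=h+\cE(h),\qquad\cE(h)=\sum_j(\mathcal LW_j-Y_j)+(2W+Z)Z.
\end{equation}
We have $\nrm{2W+Z}_0\le C$, and $2^{-8i}\mu_i\le C\mu_j$ for $|i-j|\le4$. So \eqref{eq:small} implies
\[
\nrm{\chi_j\cE(h)}_{L^1}\le C2^{-J}\mu_j.
\]
For large $J$, the map $h\mapsto e-\cE(h)$ therefore sends $X$ into $X$.

Each $W_j$ depends continuously on $h$ and ranges over a bounded subset of a finite-dimensional space of test functions. Each of $Z_j,Y_j$ depends continuously on $h$, and has precompact range in $L^2$ by \eqref{eq:small} and Rellich's theorem. By uniform convergence, $\cE:X\to L^1$ is continuous with precompact range. Schauder's theorem gives $h=e-\cE(h)$, and then $\mathcal Lv+v^2=e$ by \eqref{eq:fix}.

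The function $v$ is supported in $\overline\Omega$. The support of $W_j$ has measure $O(\ell_j^d)$. Together with \eqref{eq:small}, this shows that $\nrm{v}_{L^1}<\eta$ for large $J$, which we now fix.

\emph{Step 4: Smoothness.} Call a sequence of nonnegative numbers \emph{moderate} if it is $O(2^{\tau j^2})$ for every $\tau>0$. For every $\sigma$, the sequence $\nrm{W_j}_\sigma$ is moderate, by \eqref{eq:nlwp} and $k_j\to\infty$. So is $\nrm{Y_j}_\sigma$, by \eqref{eq:param}.

Suppose that $\nrm{Z_j}_\sigma$ is moderate for some $\sigma\ge0$; this holds for $\sigma=0$. The identity $\chi_jh=\chi_j(e-\cE(h))$ involves only indices $i$ with $|i-j|\le4$. By \eqref{eq:prod}, $\nrm{g_j}_{\sigma-\beta}$ is moderate. By \eqref{eq:param}, so is $\nrm{Z_j}_{\sigma+\gamma-\beta}$. Since $\gamma>\beta$, induction shows that $\nrm{Z_j}_\sigma$ is moderate for all $\sigma$. Finally,
\[
\nrm{W_j+Z_j}_\sigma\le\nrm{W_j+Z_j}_0^{1/2}\,\nrm{W_j+Z_j}_{2\sigma}^{1/2}\le C_\sigma2^{-j^2/8}.
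\]
Thus $v\in H^\sigma$ for every $\sigma$, and $v\in C_c^\infty(V)$.
\end{proof}

\appendix
\section{Examples of $\cP$}\label{sec:ex}
We prove Theorem~\ref{thm:ex}. All constants are uniform on compact subsets of $U$.

\subsection{Real scalar operators of third order}
Write $\cP=\partial_t^3+L$, so that $\cP^*=-\partial_t^3+L$. Primes on $a$ denote $t$-derivatives, and $\Theta=\brk{D_x}$.

\subsubsection{Verification of {\rm(SE)}}
This part uses only $a'>0$. We may take $\varphi\in C_c^\infty(K)$ real. With $v=\nabla_x\varphi$, integration by parts gives
\[
\nrm{\cP^*\varphi}_0^2=\nrm{\partial_t^3\varphi}_0^2+\nrm{L\varphi}_0^2+3\int a'(v_t,v_t)-\int a'''(v,v).
\]
Hence, with $X=\nrm{\cP^*\varphi}_0+\nrm{\varphi}_{3/2}$,
\[
\nrm{\partial_t^3\varphi}_0+\nrm{L\varphi}_0+\nrm{\Theta\varphi_t}_0+\nrm{\Theta\varphi}_0\lesssim X.
\]
Since $[\partial_t,L]=\sum\partial_ia'_{ij}\partial_j$, we also have
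\[
\int a'(v,\Theta v)=-\brk{[\partial_t,L]\varphi,\Theta\varphi}=2\brk{L\varphi,\Theta\varphi_t}+\brk{\varphi_t,[L,\Theta]\varphi}.
\]
The right side is $O(X^2)$, because $[L,\Theta]$ is an ordinary pseudodifferential operator of order two in $x$. By G\aa rding's inequality in $x$, the left side is at least $C^{-1}\nrm{\Theta^{1/2}v}_0^2-C\nrm{v}_0^2$. So $\nrm{\Theta^{3/2}\varphi}_0\lesssim X$.

In the dual variables $(\tau,\xi)$ we have $\Lambda^{9/4}\lesssim|\tau|^3+\brk{\xi}^{3/2}$. Thus $\nrm{\varphi}_{9/4}\lesssim X$, and interpolation replaces $\nrm{\varphi}_{3/2}$ by $\nrm{\varphi}_0$.

\subsubsection{Verification of {\rm(WP)}}
Translate the given point to the origin, and choose a unit vector $\xi$ with $a(0)(\xi,\xi)=0$. Then
\[
a(t,x)(\xi,\xi)=\alpha\,(t+p\cdot x)+O(t^2+|x|^2)
\]
for some $p\in\R^n$, where $\alpha=a'(0)(\xi,\xi)>0$. Put $\alpha_1=a(0)(\xi,p)$. The nonzero Schwartz function
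\[
\phi(s)=\int_\R\exp\Big(is\sigma-\frac{\sigma^4}{4\alpha}+\frac{i\alpha_1\sigma^2}{\alpha}\Big)\,d\sigma
\]
solves $\phi'''+2i\alpha_1\phi'-\alpha s\phi=0$. Let $\chi\in C_c^\infty(B_1(0))$ equal $1$ near $0$. For $\ell=\mu^{-2/3}$, define
\[
w=\chi\big((t,x)/\ell\big)\,\phi\big(\mu(t+p\cdot x)\big)\,e^{i\mu^2\xi\cdot x}.
\]
The terms of size $\mu^3$ in $\cP w$ cancel by the equation for $\phi$. The Taylor remainder contributes $O(\mu^4\ell^2)$, derivatives of the cutoff contribute $O(\mu^2\ell^{-1})$, and the other terms are smaller. Each term is supported in $B_\ell(0)$ and carries a Schwartz function of $\mu(t+p\cdot x)$. So $\nrm{\cP w}_0\lesssim\mu^{8/3}\nrm{w}_0$.

On the other hand, $\nrm{w}_{3/2}\gtrsim\nrm{\nabla_xw}_0\gtrsim\mu^2\nrm{w}_0$. By interpolation, $\nrm{w}_{9/4}\gtrsim\mu^3\nrm{w}_0$. Thus $\nrm{\cP w}_0\lesssim\ell^{1/2}\nrm{w}_{9/4}$. The ratio $\nrm{w}_{13/4}/\nrm{w}_{9/4}$ is bounded by a power of $\mu$, so (WP) holds with $b=1$.

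\subsubsection{The definite case}
If $a$ is definite at a point, the symbol $-i\tau^3-a(\xi,\xi)$ is elliptic of weighted order $3$ nearby. Then $\nrm{w}_3\lesssim\nrm{(\cP+Q)w}_0+\nrm{w}_0$ for $w$ supported there. By \eqref{eq:ball}, no nonzero solution of $(\cP+Q)w=0$ is supported in a small ball about that point. By Proposition~\ref{prop:nec}, $\cP+Q$ is not flexible.

\subsection{The Kohn--Dirac operator}
We have $\bar Z_j^*=-Z_j$ and $[Z_j,\bar Z_k]=-2i\delta_{jk}\partial_t$. Multiplying the matrices gives
\[
\cP\cP^*=-\tfrac12\sum_j(Z_j\bar Z_j+\bar Z_jZ_j)\,I,\qquad
\nrm{\cP^*\varphi}_0^2=\tfrac12\sum_j\big(\nrm{Z_j\varphi}_0^2+\nrm{\bar Z_j\varphi}_0^2\big).
\]
The fields $Z_j,\bar Z_j$ and their first commutators span. By Kohn's estimate \cite[\S5.4]{FK}, the last expression plus $\nrm{\varphi}_0^2$ controls $\nrm{\varphi}_{1/2}^2$. This is (SE).

The function $h=e^{i\mu t-\mu|z|^2}$ is annihilated by $\bar Z_1$ and $\bar Z_2$. With $\ell=\mu^{-1/4}$, let $w=\chi((z,t)/\ell)\,h\,e_1$. Then $\nrm{\cP w}_0\lesssim\mu^{1/4}\nrm{w}_0$. Also $\nrm{w}_{1/2}\gtrsim\mu^{1/2}\nrm{w}_0$, since $w$ concentrates at $t$-frequency $\mu$, and $\nrm{w}_{3/2}\lesssim\mu^{3/2}\nrm{w}_0$. This gives (WP) with $b=1$ at the origin. The Heisenberg translations commute with $\cP$ and act transitively, so it holds at every point.

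\subsection{Underdetermined elliptic operators}
Here (SE) is the elliptic estimate for $\cP^*$. At a point $x_0$, choose a unit covector $\xi$ and a unit vector $v$ in the kernel of the principal symbol at $(x_0,\xi)$. With $\ell=\mu^{-1/2}$, let $w=\chi((x-x_0)/\ell)e^{i\mu\xi\cdot x}v$. Then $\nrm{\cP w}_0\lesssim\ell\nrm{w}_m$ and $\nrm{w}_{m+1}\lesssim\mu\nrm{w}_m$, which gives (WP) with $b=1$. \qed

\begin{thebibliography}{99}
\bibitem{AB} S. Alinhac and M. S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. \textbf{220} (1995), 561--568.
\bibitem{Bog} M. E. Bogovskii, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.
\bibitem{Cor} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.
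\bibitem{CS} J. Corvino and R. Schoen, \emph{On the asymptotics for the vacuum Einstein constraint equations}, J. Differential Geom. \textbf{73} (2006), 185--217.
\bibitem{Del} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations \textbf{37} (2012), 1689--1716.
\bibitem{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Princeton University Press, 1972.
\bibitem{Gro} M. Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem{HN} C. D. Hill and M. Nacinovich, \emph{Non completely solvable systems of complex first order PDE's}, arXiv:1111.1502.
\bibitem{Ho60} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. \textbf{140} (1960), 169--173.
\bibitem{Ho3} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
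\bibitem{Ho93} L. H\"ormander, \emph{Remarks on Holmgren's uniqueness theorem}, Ann. Inst. Fourier \textbf{43} (1993), 1223--1251.
\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.
\bibitem{JT} H. Jacobowitz and F. Tr\`eves, \emph{Nowhere solvable homogeneous partial differential equations}, Bull. Amer. Math. Soc. \textbf{8} (1983), 467--469.
\bibitem{Kan} Y. Kannai, \emph{An unsolvable hypoelliptic differential operator}, Israel J. Math. \textbf{9} (1971), 306--315.
\bibitem{KN} J. J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.
\bibitem{Lew} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. \textbf{66} (1957), 155--158.
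\bibitem{Mar} A. Martinian, \emph{Initial data gluing for asymptotically hyperbolic spacetimes}, arXiv:2610.33372.
\bibitem{Met} G. M\'etivier, \emph{Counterexamples to Holmgren's uniqueness for analytic non linear Cauchy problems}, Invent. Math. \textbf{112} (1993), 217--222.
\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE \textbf{4} (2018), Paper No.~18.
\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.
\bibitem{Nir} L. Nirenberg, \emph{On a question of Hans Lewy}, Russian Math. Surveys \textbf{29} (1974), no.~2, 251--262.
\bibitem{Pli} A. Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. \textbf{14} (1961), 599--617.
\bibitem{Ritt} J. F. Ritt, \emph{Differential algebra}, American Mathematical Society, 1950.
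\bibitem{Rob} D. Robertz, \emph{Formal algorithmic elimination for PDEs}, Lecture Notes in Math. 2121, Springer, 2014.
\bibitem{Smi} K. T. Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. \textbf{188} (1970), 53--77.
\end{thebibliography}

\end{document}
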